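\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Build}{\mathsf{Build}}
\newcommand{\Union}{\mathsf{Union}}
\newcommand{\Extend}{\mathsf{Extend}}
\newcommand{\ifte}[3]{\textbf{if } #1 \textbf{ then } #2 \textbf{ else } #3}

\title{A Short Proof of Near-Linear Preprocessing for\\
Range Weighted Longest Increasing Subsequence Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korogi showed that, after $O(n\log^2 n)$ deterministic preprocessing, the weight of a heaviest increasing subsequence of any interval can be found in $O(\log n)$ time, and its $k$ elements listed in $O(k+\log n)$ time.
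We give a simpler proof that needs no planar graph, persistent segment tree, or lazy propagation.
As the left boundary moves, each comparison in the textbook dynamic program changes its outcome at most once.
One run at the median boundary therefore settles every comparison on one side, and we recurse.
The same observation shows that the table of optimum weights has only $O(n\log n)$ nonzero mixed second differences.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Each position $i$ of a sequence $a_0,\dots,a_{n-1}$ carries a real weight $w_i>0$.
Given an interval $[l,r)$, a \emph{range weighted longest increasing subsequence} (LIS) query looks for a heaviest strictly increasing subsequence of $a_l,\dots,a_{r-1}$.
A value query returns its weight, and a reporting query lists its $k$ elements.

With unit weights, Tiskin~\cite{Tis15} answers value queries in $O(\log n)$ time after $O(n\log^2 n)$ preprocessing, and Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25} add efficient reporting.
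The weighted case was left open in~\cite{GGK25} and by Karthik C.~S. and Rahul~\cite{KR26}.

Korogi~\cite{Kor26} solved it by storing functions of $l$ in persistent segment trees and merging them with the help of a single-crossing property.
Koo and Moschetti~\cite{KM26} extend this method to a more general problem.
They also rely on planarity and persistent trees, and they add lazy propagation of pointwise maxima.

\subsection{Our result}

We give a self-contained proof of the main theorem of~\cite{Kor26}.

\begin{theorem}[Korogi]
\label{thm:main}
A sequence of $n$ values with positive weights can be preprocessed deterministically in $O(n\log^2 n)$ time and space so that a range weighted LIS value query takes $O(\log n)$ time and a reporting query takes $O(k+\log n)$ time.
\end{theorem}

Queries arrive online, and all bounds are worst-case.
The model is that of~\cite{Kor26}.
A weight, an index, or a pointer occupies one cell.
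It takes constant time to add or compare two weights, to compare two values, or to operate on indices and pointers.

\begin{table}[t]
\centering
\small
\caption{Data structures for range weighted LIS. Each has $O(n\log^2 n)$ preprocessing time and $O(\log n)$ value-query time.}
\label{tab:comparison}
\vspace{3mm}
\begin{tabular}{@{}lcll@{}}
\toprule
Result & Reporting & Monotonicity from & Algorithmic tool \\
\midrule
\cite{Kor26} & $O(k+\log n)$ & Planarity & Persistent segment trees, lazy tags \\
\cite{KM26} & $O(k\log^2 n)$ & Planarity & Persistent segment trees, lazy tags \\
This paper & $O(k+\log n)$ & Swapping two tails & Recursion and substitution \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Relation to earlier proofs.}
From~\cite{Kor26} we keep the functions $H_E$ defined below, the statement of the single-crossing property, and its use along a segment tree over values.
We also store subsequences as binary concatenations, as in~\cite{GGK25,Kor26}.

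Two things change (Table~\ref{tab:comparison}).
First, we never build or merge representations of the individual functions.
One recursive procedure on arrays replaces the persistent trees, their tags and cached scores, and their update, merge, and evaluation routines.
Second, we prove single crossing directly for sets of endpoints, without an alignment grid or a separate pairwise lemma.
This step is a discrete form of the usual path-crossing argument~\cite{Sch98}.

Halving a range while contracting whatever is fixed on each half is a known idea.
It appears in Eppstein's offline algorithm for minimum spanning trees~\cite{Epp94}.
Closest to our use is the algorithm of Das, Kipouridis, Probst Gutenberg, and Wulff-Nilsen~\cite{DKPW22}, which removes persistence from planar multiple-source shortest paths.
We apply the idea to the comparisons of a dynamic program, where the outcomes of a single run determine what to contract.

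\subsection{Overview}

Weighted LIS can be computed in $O(n\log n)$ time~\cite{JV92}.
For a fixed $l$, the textbook segment-tree algorithm answers the queries $[l,r)$ for all $r$ by making $N=O(n\log n)$ two-way choices.
The same list of choices serves every $l$, and only their outcomes vary.
By Lemma~\ref{lem:crossing}, each choice takes its first option up to some $l$ and its second option afterwards.

Run the algorithm at the median boundary $m$.
A choice that takes its first option at $m$ does so for all $l<m$.
A choice that takes its second option does so for all $l>m$.
Thus every choice can be eliminated by substitution on one side of $m$, and it is passed only to the recursive call for the other side.
Each level of the recursion costs $O(N)$, and a query makes one substitution per level (Lemma~\ref{lem:program}).

The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:construction}.
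Section~\ref{sec:core} gives a by-product that the proof does not use.

\section{Chains and endpoint sets}
\label{sec:chains}

Intervals consist of integers, and $n\ge2$.
We first replace each $a_i$ by the lexicographic rank of $(a_i,-i)$, in $O(n\log n)$ time.
The values now form a permutation of $[0,n)$, and the strictly increasing subsequences are unchanged.

A \emph{word} is a sequence of positions, and its weight $W$ is the sum of their weights.
Juxtaposition denotes concatenation, and $\varepsilon$ is the empty word.
Write $p\prec q$ if $p<q$ and $a_p<a_q$.
A \emph{chain} is a word that increases under $\prec$.
For a set $E$ of positions and $l\in[0,n)$, put
\[
H_E(l)=\max\{\,W(C)\mid C\text{ is a chain in }[l,n)\text{ that is empty or ends in }E\,\}.
\]
A maximizing chain \emph{attains} $H_E(l)$.
A query $[l,r)$ with $l<r$ asks precisely for a chain attaining $H_{[0,r)}(l)$, or for its weight.

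\section{Single-crossing property}
\label{sec:crossing}

For sets of positions, say that $L$ is \emph{below} $R$ if $a_p<a_q$ for all $p\in L$ and $q\in R$.

\begin{lemma}
\label{lem:crossing}
Let $L$ be below $R$, and let $l<l'$.
If $H_R(l')>H_L(l')$, then $H_R(l)>H_L(l)$.
\end{lemma}

\begin{proof}
Let $A$ attain $H_L(l)$ and let $B$ attain $H_R(l')$.
Since $W(B)>0$, the chain $B$ has a last element $q\in R$.
If $Aq$ is a chain, then $H_R(l)\ge W(A)+w_q>H_L(l)$.
Otherwise $A$ ends at some $p\in L$ with $p>q$ and $a_p<a_q$.

In this case we swap tails.
Among the pairs $u\in A$, $v\in B$ with $u\ge v$ and $a_u\le a_v$, which include $(p,q)$, choose one minimizing $u+v$.
Write $A=A_1A_2$ and $B=B_1B_2$, where $A_2$ starts at $u$ and $B_2$ starts at $v$.
Every $x\in A_1$ has $a_x<a_u\le a_v$, so minimality forces $x<v$.
Every $y\in B_1$ has $y<v\le u$, so minimality forces $a_y<a_u$.
Hence $A_1B_2$ and $B_1A_2$ are chains.
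The first lies in $[l,n)$ and ends at $q$.
The second lies in $[l',n)$, because $u\ge v\ge l'$, and ends at $p$.
Therefore
\[
H_R(l)+H_L(l')\ \ge\ W(A)+W(B)\ =\ H_L(l)+H_R(l')\ >\ H_L(l)+H_L(l').\qedhere
\]
\end{proof}

\section{Monotone programs}
\label{sec:programs}

We store a word as a \emph{handle} that records its weight and is empty, holds one position, or points to two nonempty handles.
Concatenation takes $O(1)$ time: if one operand is empty, return the other, and otherwise create a handle pointing to both.
A nonempty word of length $k$ unfolds into a binary tree with $2k-1$ nodes, so it can be listed in $O(k)$ time.
For value queries alone, the weight of a word would suffice.

A \emph{program} with parameter $l$ sets $X_0=\varepsilon$ and then executes lines $g=1,\dots,N$ of the form
\[
X_g\gets\ifte{\mathit{test}_g}{S_g}{T_g}.
\]
Each of $S_g$ and $T_g$ is a \emph{term} $X_hU$: an earlier variable followed by a fixed, possibly empty, word.
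The test is either $W(S_g)>W(T_g)$, or $l\le i$ for a constant $i$.
Running the program at $l$ takes $O(N+1)$ time and gives each variable a word $X_g(l)$.
The program is \emph{monotone} on an interval $I$ if, for every line, the parameters $l\in I$ at which its test succeeds form a prefix of $I$.

\begin{lemma}
\label{lem:program}
A program with $N$ lines that is monotone on $[0,n)$ can be preprocessed in $O(n+N\log n)$ time and space so that, given $g$ and $l$, a handle for $X_g(l)$ is found in $O(\log n)$ time.
\end{lemma}

\begin{proof}
Let $\Pi$ be monotone on an interval $I$, and run it at a median $m$ of $I$.
The two \emph{sides} of $m$ are $\{l\in I\mid l<m\}$ and $\{l\in I\mid l>m\}$.
Call a line \emph{settled} on the left side if its test succeeds at $m$, and settled on the right side if it fails.
By monotonicity, a line settled on a side $J$ selects the same term throughout $J$ as at $m$.

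Algorithm~\ref{alg:build} removes the lines settled on $J$ and recurses on the remaining program $\Pi_J$.
It stores a table $\sigma_J$ that translates each variable of $\Pi$ into a term of $\Pi_J$.
The table extends to terms at the cost of one concatenation: if $\sigma_J(X_h)=X_{h'}V$, then $\sigma_J(X_hU)=X_{h'}(VU)$.

\begin{algorithm}[t]
\caption{$\Build(\Pi,I)$, first called with $I=[0,n)$.}
\label{alg:build}
\begin{algorithmic}[1]
\State Run $\Pi$ at a median $m$ of $I$, and store $m$ and all handles $X_g(m)$
\For{each nonempty side $J$ of $m$}
  \State $\Pi_J\gets$ the program with no lines; \ $\sigma_J(X_0)\gets X_0$
  \For{each line $g$ of $\Pi$, in order}
    \If{$g$ is settled on $J$}
      \State $\sigma_J(X_g)\gets\sigma_J(\text{the term that $g$ selects at $m$})$
    \Else
      \State Append line $g$ to $\Pi_J$, with $S_g,T_g$ replaced by $\sigma_J(S_g),\sigma_J(T_g)$
      \State $\sigma_J(X_g)\gets X_g$
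    \EndIf
  \EndFor
  \State $\Build(\Pi_J,J)$
\EndFor
\end{algorithmic}
\end{algorithm}

For $l\in J$, we claim that $X_g$ in $\Pi$ and $\sigma_J(X_g)$ in $\Pi_J$ evaluate to the same word.
This holds for $X_0$.
If it holds for all variables before $X_g$, then $\sigma_J$ preserves the words of $S_g$ and $T_g$.
A settled line is translated to the term it selects at $l$.
A retained line sees the same two words, so its test has the same outcome.
This proves the claim and shows that $\Pi_J$ is monotone on $J$.

To find $X_g(l)$, start at the top call with the term $T=X_g$.
While $l$ differs from the current median, replace $T$ by $\sigma_J(T)$ for the side $J$ containing $l$, and move to the call for $J$.
By the claim, the word of $T$ at $l$ never changes.
Once $l$ is the median and $T=X_hU$, concatenate the stored handle $X_h(l)$ with $U$.
Each of the $O(\log n)$ levels costs $O(1)$ time.

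We number the lines of each program consecutively, so all tables are arrays.
Apart from recursion, a call on a program with $N'$ lines takes $O(N'+1)$ time and space.
Every line is settled on one side and so enters at most one recursive call.
Hence each level has at most $N$ lines in total.
There are $O(\log n)$ levels and $n$ calls, one per median, which gives the bound.
\end{proof}

\section{Preprocessing and queries}
\label{sec:construction}

It remains to write the textbook algorithm as a monotone program.
A variable $X$ \emph{represents} a set $E$ if $X(l)$ attains $H_E(l)$ for every $l\in[0,n)$.
Thus $X_0$ represents $\emptyset$.
Each of the following operations appends one line and returns its new variable $Z$.
\begin{itemize}
\item Suppose $X$ represents $L$, $Y$ represents $R$, and $L$ is below $R$.
Then $\Union(X,Y)$ appends
\[
Z\gets\ifte{W(Y)>W(X)}{Y}{X}.
\]
This variable represents $L\cup R$.
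Its test succeeds on a prefix by Lemma~\ref{lem:crossing}.
\item Suppose $X$ represents $\{j\mid j\prec i\}$.
Then $\Extend(X,i)$ appends
\[
Z\gets\ifte{l\le i}{X\,i}{X_0}.
\]
This variable represents $\{i\}$, since the chains ending at $i$ are the words $Ci$ where $C$ is a chain that is empty or ends at some $j\prec i$.
Its test succeeds on the prefix $[0,i]$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a balanced binary tree whose leaves are the values $0,\dots,n-1$ in order.
Each node holds the name of a variable, initially $X_0$.
Before step $i$, a node with value range $V$ will hold a variable representing $\{j<i\mid a_j\in V\}$.
For $i=0,\dots,n-1$, step $i$ is as follows.
\begin{enumerate}
\item Start with $X_0$ and apply $\Union$, from left to right, to the variables of the $O(\log n)$ nodes whose ranges partition $[0,a_i)$.
The result $P$ represents $\{j\mid j\prec i\}$.
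\item Put $\Extend(P,i)$ at the leaf $a_i$.
Going upwards, give each ancestor the $\Union$ of the variables of its left and right children.
\item Record the variable at the root as $Q_{i+1}$.
\end{enumerate}
In every $\Union$ the first set is below the second, and the update restores the invariant.
In $O(n\log n)$ time we have written a monotone program with $N=O(n\log n)$ lines in which $Q_r$ represents $[0,r)$.
Preprocess it by Lemma~\ref{lem:program}, in $O(n\log^2 n)$ time and space.

The answer to a query $[l,r)$ is $\varepsilon$ if $l=r$, and the chain $Q_r(l)$ otherwise.
We obtain its handle, and with it its weight, in $O(\log n)$ time.
Listing the chain takes $O(k)$ further time.
The handles created by the query are then discarded.
\end{proof}

\section{Core size}
\label{sec:core}

Let $F(l,r)$ be the optimum weight for $[l,r)$, and put $d_l(r)=F(l,r)-F(l+1,r)$ for $l<r\le n$.
The \emph{core} of $F$ is the set of pairs $0\le l<r<n$ with $d_l(r)\ne d_l(r+1)$.
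Core size governs the cost of the Monge-matrix approach of~\cite{GGK25}, and Koo and Moschetti~\cite{KM26} note that no subquadratic bound was known in the presence of weights.
The program of Section~\ref{sec:construction} gives one for $F$.

\begin{proposition}
\label{prop:core}
The core of $F$ has at most $N=O(n\log n)$ elements.
\end{proposition}

\begin{proof}
Fix $l<n-1$.
We first check the standard Monge inequality $d_l(r+1)\le d_l(r)$.
Take optimal chains $A$ for $[l,r+1)$ and $B$ for $[l+1,r)$.
It suffices to rearrange them into a chain in $[l,r)$ and a chain in $[l+1,r+1)$.
If $r\notin A$, they already qualify.
If $r\in A$ and $Br$ is a chain, move $r$ from $A$ to $B$.
Otherwise $B$ ends at some $q<r$ with $a_r<a_q$, and we swap tails as in the proof of Lemma~\ref{lem:crossing}, with $p=r$ and $l'=l+1$.

Now let $s_l$ be the number of tests whose outcomes at $l$ and $l+1$ differ, and put $\delta(X)=W(X(l))-W(X(l+1))$.
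A line $g$ that selects the same term $X_hU$ both times has $\delta(X_g)=\delta(X_h)$.
So $\delta$ takes at most $s_l+1$ distinct values over all variables.
Since $d_l(r)=\delta(Q_r)$ is nonincreasing in $r$, it changes at most $s_l$ times.
Finally, $\sum_l s_l\le N$ because the program is monotone.
\end{proof}

\section*{AI Assistance Disclosure}
This paper, including its proofs, was written by Claude (Anthropic).
The proofs have not been machine-checked, and the algorithm has not been implemented.

\end{document}
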